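\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\SC}{\mathcal{SC}}
\newcommand{\SB}{\mathcal{SB}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Ebr}{\mathcal{E}^{\mathrm{br}}}
\newcommand{\ma}{\overline}
\newcommand{\mi}{\underline}
\newcommand{\mt}{\emptyset}
\newcommand{\inv}{^{-1}}
\newcommand{\expr}{\leftrightharpoons}
\newcommand{\site}[1]{\,\underline{{}-#1+#1}}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\LD}{LD}
\DeclareMathOperator{\RD}{RD}
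\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A singular Coxeter presentation in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elias and Ko presented the singular Coxeter monoid, the category of parabolic double cosets in a Coxeter group, by generators, braid relations and quadratic relations. We continue this presentation through every dimension, for every Coxeter system of finite rank. The higher relations are indexed by an explicit family of singular expressions, and they fill in the graph of all expressions for a double coset to a contractible complex. The higher braid relations alone give a minimal presentation of the singular braid monoid, which we show is cancellative and maps faithfully to the Artin monoid. They also index the missing higher cells of the singular Coxeter complex. We construct these cells as convex pieces of permutohedra, and determine the finite groups for which the complex is polytopal.
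\end{abstract}

\maketitle

\section{Introduction}

A presentation is the first layer of a larger structure. Its relations satisfy relations of their own, these satisfy further relations, and the higher layers are what one needs in order to construct actions on categories or to build resolutions. For parabolic double cosets, the first layer was found by Elias and Ko \cite{EK}, developing ideas of Williamson \cite{Wi}. Our main result extends their presentation to all dimensions. We also answer their questions about the category defined by the braid relations alone \cite[\S1.4]{EK}, and about the higher cells of the singular Coxeter complex \cite[\S1.5]{EK}.

\begin{notation}
Fix a Coxeter system $(W,S)$ with $S$ finite. A subset $I\subset S$ is \emph{finitary} if $W_I$ is finite, and then $w_I$ is its longest element. We abbreviate $I\sqcup\{s\}$ to $Is$. For finitary $J$ and $I$, a \emph{$(J,I)$-coset} is an element $p\in W_J\backslash W/W_I$. It has a longest element $\ma p$ and a shortest element $\mi p$.

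The \emph{singular Coxeter monoid} $\SC$ is the category whose objects are the finitary subsets and whose morphisms are these cosets. Composition is determined by $\ma{p*q}=\ma p*\ma q$, where the right side is the product in the $0$-Hecke monoid. We compose from left to right, so a $(J,I)$-coset has source $J$ and target $I$. Its \emph{length} is $\ell(p)=2\ell(\ma p)-\ell(w_J)-\ell(w_I)$.
\end{notation}

\begin{notation}
For finitary $M\subset K$, let $[[M,K]]$ and $[[K,M]]$ be the $(M,K)$-coset and the $(K,M)$-coset containing the identity. A \emph{multistep expression} $[[I_0\subset K_1\supset I_1\subset\cdots]]$ is a formal composite of such cosets, and its length is the sum of their lengths. The \emph{generators} are $[J+s]=[[J,Js]]$ and $[J-s]=[[J,J\setminus s]]$. An \emph{expression} is a formal composite of generators, such as $[J+s-t]$.
\end{notation}

The relations of \cite{EK} are the \emph{quadratic relation} $[K-s+s]\expr[K]$ and three kinds of \emph{braid relations}. The latter are $[J+s+t]\expr[J+t+s]$, $[J-s-t]\expr[J-t-s]$, and the switchback relations, which we recall in Theorem \ref{thm:EK}.

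\subsection{Higher relations: definition and examples}

\begin{defn}\label{def:nested}
Consider a multistep expression
\begin{equation}\label{eq:multi}
[[I_0\subset K_1\supset I_1\subset K_2\supset\cdots\subset K_m\supset I_m]],\qquad m\ge1,
\end{equation}
and put $T_j=w_{K_j}I_{j-1}w_{K_j}\subset K_j$. The expression is \emph{nested} if $T_m\cup I_m=K_m$ and
\[
I_j\subsetneq T_j\cup I_j\subset K_{j+1}\subset K_j\qquad\text{for all }1\le j<m.
\]
Its \emph{dimension} is
\begin{equation}\label{eq:dim}
\sum_{j=1}^m|K_j\setminus I_{j-1}|+(m-1)+|K_m\setminus I_m|.
\end{equation}
A nested expression with $m=1$ is said to be of \emph{braid type}.
\end{defn}

\begin{ex}\label{ex:low}
The nested expressions of dimension $0$ are the objects, and those of dimension $1$ are the generators. In dimension $2$ we find
\[
[[J,Jst]],\qquad [[Jst,J]],\qquad [J+s-t]\ \text{ with }t\ne w_{Js}sw_{Js},\qquad [K-s+s].
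\]
There is exactly one for each relation of \cite{EK}.
\end{ex}

\begin{ex}\label{ex:three}
Write $s^*=w_Ksw_K$. The nested expressions of dimension $3$ which are not of braid type have $m=2$, and they come in four families:
\[
[[K\supset K\setminus\{s,t\}\subset K]],\quad [K-s+s-t],\quad [(K\setminus t)+t-s+s],\quad [(K\setminus s)+s-s^*-t+t].
\]
Here $t\ne s$ in the first family and $t\ne s^*$ in the others.
\end{ex}

\begin{ex}
If $W$ is finite of rank $n$, there are $2^n\binom nk$ nested expressions of braid type and dimension $k$; see \S\ref{ss:updown}. The other nested expressions can have any dimension. In type $A_2$, the expression $[[S\supset s\subset S\supset s\subset\cdots\subset S]]$ with $r$ copies of $s$ is nested of dimension $2r$.
\end{ex}

\subsection{Presenting the singular Coxeter monoid in all dimensions}

The expressions for a coset are the vertices of a graph whose edges are applications of relations. The relations suffice when this graph is connected. A complete system of higher relations should make it contractible, compatibly with concatenation.

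\begin{defn}
A \emph{cell category} is a topological category $\EE$, whose objects are the finitary subsets, built from the identities by freely adjoining cells one at a time. To adjoin a \emph{$k$-cell} from $J$ to $I$ is to attach a disc $D^{k-1}$ to the morphism space $\EE(J,I)$ along a cellular map, together with all of its formal composites. Each morphism space is then a CW complex, with one product of discs for every composable \emph{string} of cells.

Each cell is given a positive integer length, lengths add along strings, and the boundary of a cell must lie in strings of no greater length.

Suppose that $\EE$ comes with a functor to a discrete category $\CC$ having a length function. Let $\EE_p$ be the fiber over a morphism $p$, and let $\EE_p^{\le n}$ be its subcomplex of strings of length at most $n$. We call $\EE$ a \emph{cellular presentation} of $\CC$ if $\EE_p^{\le n}$ is contractible for all $p$ and all $n\ge\ell(p)$.
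\end{defn}

In that case each $\EE_p$ is contractible as well, so the cells present $\CC$ as an $\infty$-category. Here is our main result.

\begin{thm}\label{thm:main}
The category $\SC$ has a cellular presentation $\EE$ with one $k$-cell for each nested expression of dimension $k\ge1$. This cell has the same length as the expression and lies over the same coset. The $1$-cells and $2$-cells are the generators and relations of \cite{EK}.
\end{thm}

The presentation theorem of \cite{EK} is the statement that $\EE_p$ is connected. Their Matsumoto theorem, which we use in the proof, is the statement that $\EE_p^{\le\ell(p)}$ is connected.

The attaching maps come from a recursive collapsing procedure. In dimension $3$ we replace them by explicit cycles and remove all redundancy, obtaining a coherent presentation of $\SC$ (Proposition \ref{prop:cycles}). The full list of nested expressions is not minimal, and we do not determine a minimal list for $\SC$ in dimensions above $3$.

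\begin{rem}
The cellular chains of $\EE$ form a free differential graded resolution of $\mathbb Z\SC$. Since every $\EE_p^{\le n}$ with $n\ge\ell(p)$ is contractible, the associated graded resolves the associated graded of $\mathbb Z\SC$, which is the nilCoxeter algebroid studied in \cite{EKLP}.
\end{rem}

\subsection{The singular braid monoid}

Let $\SB$ be the category with the same generators as $\SC$, subject only to the braid relations. These preserve length, so morphisms of $\SB$ have a length. Let $B^+$ be the Artin monoid of $(W,S)$, and let $\beta(w)\in B^+$ be the positive lift of $w\in W$.

\begin{thm}\label{thm:artin}
The category $\SB$ is left and right cancellative. There is a faithful functor $\phi\colon\SB\to B^+$ with
\[
\phi[J+s]=1,\qquad \phi[J-s]=\beta(w_Jw_{J\setminus s}).
\]
It restricts to an isomorphism $\End_{\SB}(\mt)\cong B^+$, and it induces a homotopy equivalence of classifying spaces.
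\end{thm}

Thus two expressions with the same source and target, reduced or not, are related by braid relations exactly when they give the same positive braid. For $\SB$ our list of higher relations is optimal in every dimension.

\begin{thm}\label{thm:mats}
The cells of braid type form a cellular presentation $\Ebr\subset\EE$ of $\SB$. For each of these cells, every cellular presentation of $\SB$ has a cell of the same dimension over the same morphism.
\end{thm}

\begin{rem}
Several nonsingular results served as models. The cycles among ordinary reduced expressions were described by Tits \cite{Ti}. Coherent presentations of Artin monoids are due to Deligne \cite{De} and to Gaussent, Guiraud and Malbos \cite{GGM}, and Yudin treats the $0$-Hecke monoid in type $A$ \cite{Yu}. The classifying space of $B^+$ is reduced by discrete Morse theory in \cite{Oz,Pa}. Decreasing sequences $K_1\supset K_2\supset\cdots$ of finitary subsets index the De Concini--Salvetti resolution for the group $W$ \cite{DCS}. For double cosets, later work includes the atomic Matsumoto theorem of Ko \cite{Ko} and its extension in \cite{GHLY}, which concern generators and relations for core cosets.
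\end{rem}

\subsection{The singular Coxeter complex}

Elias and Ko define a $2$-dimensional complex $\Cox^2_M$ for each finitary $M$. Its vertices are the cosets with source $M$, its edges are the steps of reduced expressions, and its $2$-cells are the braid relations. They expect $\Cox^2_\mt$ to be the $2$-skeleton of a polytopal subdivision of the completed dual Coxeter complex $\Cox(W)$.

In Theorem \ref{thm:cox} we construct a subdivision with this $2$-skeleton, by cutting each permutohedron of $\Cox(W)$ along its own simple hyperplanes. The closed cells are convex polytopes, labeled by the higher braid relations. However, a face of one of these polytopes may consist of several cells. Proposition \ref{prop:polytopal} shows that this is unavoidable, so the strict form of the expectation is false, already for $S_4$.

\subsection{Outline of paper}

In \S\ref{sec:prefix} we state the results of \cite{EK} that we need and study prefixes of cosets. In \S\ref{sec:SB} we prove Theorem \ref{thm:artin}. In \S\ref{sec:collapse} we start from a very large cellular presentation and cancel its cells in pairs until only the nested expressions remain. Theorems \ref{thm:mats} and \ref{thm:main} are deduced in \S\ref{sec:pres}. The singular Coxeter complex is treated in \S\ref{sec:cox}, which depends only on \S\ref{sec:prefix}.

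\section{Double cosets and their prefixes}\label{sec:prefix}

\subsection{Reduced expressions}

We write $\LD(w)$ and $\RD(w)$ for descent sets. An element $w$ is the longest element of its $(J,I)$-coset if and only if $J\subset\LD(w)$ and $I\subset\RD(w)$.

\begin{thm}[{\cite[\S\S2.5, 3.4, 4.2, 5.4, 5.6, 5.7]{EK}}]\label{thm:EK}\leavevmode
\begin{enumerate}
\item The least length of an expression for $p$ is $\ell(p)$. The expressions of this length are called \emph{reduced}.
\item Let $p$ have target $I$ and $q$ have source $I$. Then $\ell(p*q)\le\ell(p)+\ell(q)$, with equality if and only if lengths add in the product of $\ma pw_I$ and $\ma q$. In that case $\ma{p*q}=\ma pw_I\ma q$.
\item Let $K=Js$ be finitary and $t\in K$. Then $[J+s-t]$ is reduced. If $t=w_Ksw_K$, it is the only reduced expression for its coset. Otherwise there is exactly one other, and the \emph{switchback relation} equates the two. The other expression alternately removes and adds a reflection, and begins with $[J-u+s]$, where $u=w_Jw_Ktw_Kw_J$. It has only these two steps if and only if $s$ and $u$ lie in different irreducible components of $K$, and then $u=t$.
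\item Any two reduced expressions for a coset are related by braid relations.
\end{enumerate}
\end{thm}

Reversing expressions preserves reducedness \cite[\S4.4]{EK}, and hence permutes the braid relations.

When equality holds in (2), we call the product \emph{reduced} and write it as $p.q$. We then call $p$ a \emph{prefix} of $p.q$ and write $p\preceq p.q$. By (2), the cosets $p$ and $p.q$ determine $q$. Let $P_J$ be the set of cosets with source $J$, partially ordered by $\preceq$. For $J=\mt$ this is the facial weak order of \cite{DHP}.

\subsection{Going up and going down}\label{ss:updown}

Let $\mathfrak h$ be the dual of the geometric representation, so that the simple roots $\alpha_s$ are coordinates on $\mathfrak h$. Write $\Phi_I$ for the roots of $W_I$. Define $\rho_I\in\mathfrak h$ by $\alpha_s(\rho_I)=0$ for $s\in I$ and $\alpha_s(\rho_I)=1$ otherwise. Its stabilizer is $W_I$, and the orbits $W\rho_I$ are disjoint. Let $\Omega$ be the union of these orbits over all finitary $I$. If $x$ and $y$ are the longest and shortest elements of $wW_I$ and $\alpha$ is a positive root, then
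\begin{equation}\label{eq:signs}
\alpha(w\rho_I)\le0\iff x\inv\alpha<0,\qquad\quad \alpha(w\rho_I)\ge0\iff y\inv\alpha>0.
\end{equation}

To a $(J,I)$-coset $p$ we attach the two points
\[
\ma v(p)=\ma p\rho_I,\qquad \mi v(p)=w_J\ma p\rho_I.
\]
By \eqref{eq:signs}, $\ma v$ is a bijection from $P_J$ to $\{v\in\Omega:\alpha_s(v)\le0\text{ for }s\in J\}$. Hence $\mi v$ is a bijection from $P_J$ to $\{v\in\Omega:\alpha_s(v)\ge0\text{ for }s\in J\}$.

\begin{lem}\label{lem:points}
Let $M\subset K$ be finitary.
\begin{enumerate}
\item For $q\in P_K$, the product $p=[[M,K]]*q$ is reduced and $\ma v(p)=\ma v(q)$.
\item For $q\in P_M$, the product $p=[[K,M]]*q$ is reduced if and only if $\alpha_t(\mi v(q))>0$ for all $t\in K\setminus M$. In that case $\mi v(p)=\mi v(q)$.
\end{enumerate}
\end{lem}

\begin{proof}
We apply Theorem \ref{thm:EK}(2). Part (1) is immediate, with $\ma p=\ma q$.

In (2), the product is reduced if and only if lengths add in $(w_Kw_M)\ma q$. The positive roots made negative by $w_Kw_M$ are those of $\Phi_K\setminus\Phi_M$. By \eqref{eq:signs}, the condition is that all of them are positive on $\ma v(q)$. They are permuted by $w_M$, so we may replace $\ma v(q)$ by $\mi v(q)$. Since $\alpha_s(\mi v(q))\ge0$ for $s\in M$, it is then enough to test the simple ones. Finally, $\ma p=w_Kw_M\ma q$ gives $\mi v(p)=\mi v(q)$.
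\end{proof}

For $p\in P_J$ put
\[
U(p)=\{t\in S\setminus J:\alpha_t(\ma v(p))\le0\},\qquad D(p)=\{s\in J:\alpha_s(\mi v(p))>0\}.
\]
The set $J\cup U(p)=\LD(\ma p)$ is finitary. For finitary $J\subset K$, define an injection
\[
\theta_{J,K}\colon J\to K,\qquad s\mapsto w_Kw_Jsw_Jw_K.
\]
These maps compose transitively, and $\theta_{J,K}(J)=w_KJw_K$.

\begin{cor}\label{cor:UD}
Let $p\in P_J$, and let $M\subset J\subset K$ be finitary.
\begin{enumerate}
\item We can write $p=[[J,K]].q$ if and only if $K\setminus J\subset U(p)$. Then $U(q)=U(p)\setminus K$, and $s\in J$ lies in $D(p)$ if and only if $\theta_{J,K}(s)\in D(q)$.
\item We can write $p=[[J,M]].q$ if and only if $J\setminus M\subset D(p)$. Then $D(q)=D(p)\cap M$.
\end{enumerate}
\end{cor}

\begin{proof}
This follows from Lemma \ref{lem:points} and the bijections above. For the last claim of (1), note that $w_Kw_J$ sends $\mi v(p)$ to $\mi v(q)$, and sends $\alpha_s$ to $\alpha_{\theta_{J,K}(s)}$.
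\end{proof}

Thus $U(p)$ and $D(p)$ record which generators are prefixes of $p$, as in \cite[\S\S4.8, 4.9]{EK}. In particular both sets grow along $\preceq$, and they are both empty only when $p$ is an identity.

Let $A\subset S$ be such that $K=J\cup A$ is finitary, and define
\[
\delta_{J,A}=[[J,K]].[[K,I]],\qquad\text{where } I=K\setminus\theta_{J,K}(A\cap J).
\]
The expressions $[[J\subset K\supset I]]$ arising in this way are exactly the nested expressions of braid type, and the dimension is $|A|$. Different pairs $(J,A)$ give different cosets, since the longest element is $w_K$. By Corollary \ref{cor:UD},
\begin{equation}\label{eq:join}
\delta_{J,A}\preceq p\iff A\subset U(p)\cup D(p),\qquad\quad U(\delta_{J,A})\cup D(\delta_{J,A})=A.
\end{equation}
So $\delta_{J,A}$ is the least upper bound of the generators $[J\pm a]$ for $a\in A$. We denote least upper bounds by $\vee$. Each braid relation equates the two reduced expressions for some $g\vee h$, where $g\ne h$ are generators. One side begins with $g$ and the other with $h$.

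\section{The singular braid monoid}\label{sec:SB}

Let $\pi\colon\SB\to\SC$ be the quotient functor. By Theorem \ref{thm:EK}(4), the reduced expressions for a coset $p$ define a single morphism $\hat p$ of $\SB$, and $\widehat{p.q}=\hat p\hat q$. We call these morphisms \emph{simple}. A morphism $b$ is simple if and only if $\ell(b)=\ell(\pi(b))$, so factors of simple morphisms are simple. We omit the hat on $[[M,K]]$ and $[[K,M]]$.

\subsection{Cancellation}

We adapt the induction used by Garside \cite{Ga} and Brieskorn--Saito \cite{BS} for Artin monoids. Consider pairs $(p,x)$, where $p$ is a coset and $x$ is a morphism of $\SB$ whose source is the target of $p$. Write $(p,x)\to(m,z)$ if $m=p.a$ and $x=\hat az$ for some coset $a$. This relation is reflexive and transitive.

\begin{lem}\label{lem:garside}\leavevmode
\begin{enumerate}
\item If $g$ and $h$ are generators and $gx=hy$ in $\SB$, then $g\vee h$ exists, and for some $z$ we have $(g,x)\to(g\vee h,z)\leftarrow(h,y)$.
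\item If $p,q\preceq r$ and $\hat px=\hat qy$, then $(p,x)\to(m,z)\leftarrow(q,y)$ for some $z$ and some $m\preceq r$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove both parts by induction on the length of $b=gx$, respectively $b=\hat px$. Let $J$ be the source of $b$. If $[J+t]$ is a left factor of $b$, then $t\in U(\pi(b))$ by Lemma \ref{lem:points}(1). Since $J\cup U(\pi(b))$ is finitary, \eqref{eq:join} shows that any set of generators which are left factors of $b$ has a least upper bound.

The inductive hypothesis gives the following special case of (2).
\begin{itemize}
\item[$(\ast)$] Part (2) holds if $(p,x)\leftarrow(f,w)\to(q,y)$ for some $f\ne\id$.
\end{itemize}
Indeed, write $p=f.p_1$, $q=f.q_1$ and $r=f.r_1$. Apply (2) to the shorter morphism $w=\hat p_1x=\hat q_1y$ to obtain $m_1\preceq r_1$ and $z$, and take $m=f.m_1$.

For (1), we use a second induction, on the number of braid moves joining expressions for $gx$ and $hy$. If no move touches the first letter, then $g=h$ and $x=y$. A single move touching the first letter is the relation for $g\vee h$, and the claim is clear. In the remaining case there is an intermediate factorization $b=fw$, with $f$ a generator, such that
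\[
(g,x)\to(g\vee f,z_1)\leftarrow(f,w)\to(f\vee h,z_2)\leftarrow(h,y).
\]
Applying $(\ast)$ in the middle, with $r=f\vee g\vee h$, we get $(g,x)\to(m,z')\leftarrow(h,y)$. Now $m=(g\vee h).a$ for some $a$, and $z=\hat az'$ works.

Part (2) is trivial if $p$ or $q$ is an identity. Otherwise choose $(g,x')\to(p,x)$ and $(h,y')\to(q,y)$ with $g$ and $h$ generators. By (1), both $(g,x')$ and $(h,y')$ point to a pair $(g\vee h,z_0)$, and $g\vee h\preceq r$. Two applications of $(\ast)$ give
\[
(p,x)\to(m_1,z_1)\leftarrow(g\vee h,z_0)\to(m_2,z_2)\leftarrow(q,y)
\]
with $m_1,m_2\preceq r$. A third application finishes the proof.
\end{proof}

Lengths always add in $\SB$, so we may write any product there as $x.y$, and write $\preceq$ for left divisibility. For $b$ with source $J$, put $U(b)=\{t:[J+t]\preceq b\}$ and $D(b)=\{s:[J-s]\preceq b\}$. We saw above that $U(b)\subset U(\pi(b))$.

\begin{cor}\label{cor:cancel}
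The category $\SB$ is cancellative on both sides, and Corollary \ref{cor:UD} holds verbatim for its morphisms.
\end{cor}

\begin{proof}
Left cancellation is the case $g=h$ of Lemma \ref{lem:garside}(1), and right cancellation follows by reversal. For distinct generators $g$ and $h$, the lemma now says that $h\preceq gx$ if and only if $g\vee h=g.a$ exists and $\hat a\preceq x$. We have
\[
[J+s]\vee[J+t]=[J+s+t],\qquad [J-s]\vee[J-t]=[J-s-t],
\]
and $[J+s]\vee[J-t]=[J+s-\theta_{J,Js}(t)]$. This proves Corollary \ref{cor:UD} when $K$ or $M$ differs from $J$ by one element. The general case follows by iteration.
\end{proof}

\subsection{Comparison with the Artin monoid}

\begin{proof}[Proof of Theorem \ref{thm:artin}]
For a coset $p$ with target $I$, put $\phi(p)=\beta(\ma pw_I)$. By Theorem \ref{thm:EK}(2) we have $\phi(p.q)=\phi(p)\phi(q)$. Hence the values of $\phi$ on generators, which are those in the statement, respect the braid relations.

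A reduced word for $w\in W$ gives a reduced expression for the $(\mt,\mt)$-coset $\{w\}$. So there is a homomorphism $\psi\colon B^+\to\End_{\SB}(\mt)$ sending $\beta(w)$ to $\widehat{\{w\}}$, and $\phi\psi=\id$. For every $b\colon J\to I$ we claim that
\begin{equation}\label{eq:natural}
[[\mt,J]]\,b=\psi(\phi(b))\,[[\mt,I]].
\end{equation}
It suffices to treat $b=\hat p$. Then the two sides lift the reduced products $[[\mt,J]].p$ and $\{\ma pw_I\}.[[\mt,I]]$, and each of these is the $(\mt,I)$-coset with longest element $\ma p$.

By \eqref{eq:natural} and left cancellation, $\phi$ is faithful. Taking $I=J=\mt$ shows that $\psi$ is an isomorphism. Finally, \eqref{eq:natural} is a natural transformation between $\psi\phi$ and the identity, so $\phi$ and $\psi$ induce inverse homotopy equivalences of classifying spaces.
\end{proof}

\section{Collapsing the bar construction}\label{sec:collapse}

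In this section $\CC$ is either $\SC$ or $\SB$. The general method is that of Brown's collapsing schemes \cite{Br}; see Henry \cite{He} for rewriting in the setting of quasicategories. Our first matching is close in spirit to Brown's and to the order resolution of \cite{DL}. It leaves too many cells, even in dimensions $1$ and $2$, so a second matching is needed.

\subsection{Chains and matchings}

A \emph{chain} of dimension $k\ge1$ is a sequence $c=[p_1|\cdots|p_k]$ of composable non-identity morphisms of $\CC$. Its length is $\sum\ell(p_i)$. Its \emph{degree} is a morphism of $\SB$, namely $\hat p_1\cdots\hat p_k$ if $\CC=\SC$ and $p_1\cdots p_k$ if $\CC=\SB$. If $1\le j<k$ and lengths add in the product of $p_j$ and $p_{j+1}$, then multiplying these two entries gives a chain $d_jc$ of the same degree. We call it a \emph{face} of $c$. Different values of $j$ give different faces.

We recall the Boardman--Vogt construction $\BB(\CC)$ \cite{BV}. Its morphisms are sequences $(p_1,t_1,p_2,\ldots,t_{k-1},p_k)$, with composable $p_i$ and with $t_i\in[0,1]$, subject to two rules.
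\begin{itemize}
\item If $t_i=0$, its two neighbors may be multiplied.
\item An identity entry may be deleted. The two adjacent parameters are replaced by their maximum; at either end, the single adjacent parameter is dropped.
\end{itemize}
Composition is concatenation with parameter $1$.

This is a cell category, with one cube $[0,1]^{k-1}$ for each chain of dimension $k$. Each facet of this cube either is the cube of a face, or lies among strings of shorter chains. Scaling all parameters to $0$ contracts $\BB(\CC)_p^{\le n}$ to the point $(p)$ whenever $n\ge\ell(p)$. Hence $\BB(\CC)$ is a cellular presentation.

Every cell we construct will carry a degree in $\SB$. Say that a string is \emph{below} $b$ if it has degree $b$ or has length less than $\ell(b)$. The boundary of a cell of degree $b$ will always lie below $b$. By an \emph{equivalence} of such cell categories we mean a cellular functor over $\CC$ which maps each cell of degree $b$ below $b$, and which is a homotopy equivalence on each piece $(-)_p^{\le n}$.

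A \emph{matching} is a set of disjoint pairs $(c,c^+)$ in which $c$ is a face of $c^+$. Unmatched chains are \emph{critical}. The matching is \emph{acyclic} if there is no cyclic sequence of two or more distinct pairs $(c_i,c_i^+)$ with each $c_{i+1}$ a face of $c_i^+$. A set $F$ of chains is \emph{closed} if the subcategory $\BB(F)$ generated by its open cubes contains their boundaries.

\begin{lem}\label{lem:morse}
Let $F\subset F'$ be closed, and let $F'\setminus F$ carry an acyclic matching. Any equivalence $r\colon\BB(F)\to\EE$ extends to an equivalence $\BB(F')\to\EE'$, where $\EE'$ is obtained from $\EE$ by adjoining one cell for each critical chain, of the same dimension and degree.
\end{lem}

\begin{proof}
There are finitely many chains of each length. By acyclicity, we can list $F'\setminus F$ in order of length so that faces come first and matched chains are consecutive \cite[Chapter 11]{Koz}. It is therefore enough to add one pair or one critical chain.

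Adding a pair $(c,c^+)$ amounts to freely adjoining the cube of $c^+$ along the union of its facets other than $c$. The cube deformation retracts onto this union. By freeness, this extends to a deformation retraction of $\BB(F')$ onto $\BB(F)$ through functors, which keeps each cell below its degree. The retraction is cellular for dimension reasons. Compose it with $r$.

For a critical chain $c$ of dimension $k$, compose its attaching map with $r$ and adjoin a cell to $\EE$ along the result. To see that the extension of $r$ is an equivalence, filter the parts of length at most $n$ on both sides by the number $j$ of occurrences of the new cell. Stage $j$ is obtained by attaching $Z_j\times(D^{k-1})^j$ along $Z_j\times\partial((D^{k-1})^j)$. Here $Z_j$ is the part of length at most $n-j\ell(c)$ in a product of $j+1$ old morphism spaces. It is a finite union of products of filtration pieces, and intersections of such products have the same form. By the gluing lemma for homotopy equivalences, $r$ is a homotopy equivalence on $Z_j$, and then on each stage.
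\end{proof}

\subsection{The first matching}

We read chains from left to right, keeping track of a small amount of data.

\begin{defn}
A \emph{state} is a triple $\sigma=(J,T,R)$, with $J$ finitary, $T\subset J$ and $R\subset S\setminus J$. Let $X_\sigma$ be the set of morphisms $p$ of $\CC$ with source $J$ such that
\[
D(p)\cap T=\mt=U(p)\cap R.
\]
The \emph{initial state} at $J$ is $(J,J,S\setminus J)$, for which $X_\sigma=\{\id\}$. The \emph{moves} from $\sigma$ are the following morphisms, each leading to a new state.
\begin{itemize}
\item The \emph{up moves} $[[J,K]]$, for finitary $K$ with $J\subsetneq K\subset J\cup R$. These lead to $(K,\theta_{J,K}(T),R\setminus K)$.
\item If $\CC=\SC$, the \emph{down moves} $[[J,M]]$, for $M\subset J$ with $T\not\subset M$. These lead to $(M,M,J\setminus M)$.
\item If $\CC=\SB$, the \emph{down moves} $[[J,M]]$, for $J\setminus T\subset M\subsetneq J$. These lead to $(M,T\cap M,\mt)$.
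\end{itemize}
We order up moves by inclusion of targets, order down moves by reverse inclusion of targets, and declare every up move to be less than every down move.
\end{defn}

\begin{lem}\label{lem:partition}
If a move $z$ leads from $\sigma$ to $\tau$, then lengths add in the product of $z$ with any element of $X_\tau$. The sets $z.X_\tau$ partition the morphisms with source $J$ which are not in $X_\sigma$.

For $p\notin X_\sigma$, let $z(p)$ be the move whose set contains $p$. If $p\preceq p'$, then $p'\notin X_\sigma$ and $z(p)\le z(p')$.
\end{lem}

\begin{proof}
We identify each set $z.X_\tau$. For an up move $[[J,K]]$, Corollaries \ref{cor:UD} and \ref{cor:cancel} show that it consists of the $p$ with $D(p)\cap T=\mt$ and $U(p)\cap R=K\setminus J$. For a down move $[[J,M]]$ in $\SB$, they show that it consists of the $p$ with $D(p)\cap T=J\setminus M$.

Now let $[[J,M]]$ be a down move in $\SC$. If $q\in P_M$ and $D(q)=\mt$, then $W_M$ fixes $\mi v(q)$, so $\mi v(q)=\ma v(q)$. Thus $\mi v$ identifies $X_\tau$ with
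\[
\{v\in\Omega:\alpha_s(v)=0\text{ for }s\in M,\ \ \alpha_t(v)>0\text{ for }t\in J\setminus M\}.
\]
By Lemma \ref{lem:points}(2) the products are reduced, and $z.X_\tau$ consists of the $p$ with $D(p)=J\setminus M$.

These descriptions give the partition. The last claim holds because $U$ and $D$ grow along $\preceq$.
\end{proof}

Given a chain, let $z_1,\ldots,z_i$ be its longest initial segment which is a sequence of moves starting at the initial state. Let $\sigma$ be the state reached. There are three possibilities.
\begin{itemize}
\item There is no further entry. We call the chain a \emph{walk}, and its \emph{word} is $z_1\cdots z_i$.
\item The next entry lies in $X_\sigma$, which forces $i\ge1$. We call the chain \emph{upper}, and its word is $z_1\cdots z_i$.
\item The next entry is $z_{i+1}.x$ as in Lemma \ref{lem:partition}, with $x\ne\id$. We call the chain \emph{lower}, and its word is $z_1\cdots z_{i+1}$.
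\end{itemize}
Splitting the entry $z_{i+1}.x$ into $z_{i+1}|x$ is a bijection from lower chains to upper chains, which preserves the word. This is the \emph{first matching}. Its critical chains are the walks.

\begin{lem}\label{lem:first}
Let $c$ have word $z_1\cdots z_i$, and let $d_jc$ be a face.
\begin{enumerate}
\item If $j\le i$, the word of $d_jc$ begins with $z_1\cdots z_{j-1}z'$ for some $z'\ge z_j$. If $j<i$, then $z'>z_j$.
\item If $j>i$, the word of $d_jc$ begins with $z_1\cdots z_i$.
\end{enumerate}
Moreover, the first matching is acyclic.
\end{lem}

\begin{proof}
The inequality $z'\ge z_j$ comes from Lemma \ref{lem:partition}. Suppose that $j<i$ and that $z_j$ leads to $\tau$. Then $p_j=z_j$ and $p_{j+1}\notin X_\tau$. By cancellation $z_j.p_{j+1}\notin z_j.X_\tau$, so $z'\ne z_j$. In (2), the first $i$ entries are unchanged.

Order words lexicographically, with a word less than its proper extensions. If $c$ is upper, its partner is $d_ic$, and a face $d_jc$ with $j>i$ can be lower only if its word is strictly longer. So every lower face of $c$ other than its partner has a strictly greater word. This excludes cycles.
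\end{proof}

\subsection{The second matching}

Now take $\CC=\SC$. A \emph{run} in a word is a maximal sequence of consecutive moves in one direction. Merging each run into a single step gives the \emph{shape} of the word, and of any chain with that word. The shape can be written uniquely in the form \eqref{eq:multi}, with all inclusions strict except possibly the first and the last.

The \emph{key} of a shape is the following sequence. For each downward run in turn, list the sizes of its top set and its bottom set. Then append $\infty$ and $-|I_m|$. Keys are compared lexicographically.

\begin{lem}\label{lem:key}
Passing from a chain to a face either preserves the shape or strictly lowers the key.
\end{lem}

\begin{proof}
Two operations on a word lower its key: appending a move, and replacing the last move by a greater one. Indeed, each of them deepens the last downward run, or creates a new downward run, or keeps the downward runs and enlarges the final set. In the notation of Lemma \ref{lem:first}, this settles the faces $d_jc$ with $j\ge i$.

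Let $j<i$. The entries being multiplied are $z_j$ and $z_{j+1}.x$, where $x=\id$ unless $c$ is lower and $j+1=i$. There are four cases.

\emph{Up, then up.} The product $z_j.z_{j+1}$ is a move leading to the same state as $z_{j+1}$. The rest of the chain is read as before, and the shape is preserved.

\emph{Down, then up.} Here $z_j=[[J,M]]$ and $z_{j+1}=[[M,K]]$ with $M\subsetneq K\subset J$. Their product is not reduced, so there is no such face.

\emph{Up, then down.} Let $(J,T,R)$ be the state before $z_j$. By Corollary \ref{cor:UD}(1), the merged entry $p$ has $D(p)\cap T\ne\mt$, so $z(p)$ is a down move from $J$. If $z_{j-1}$ is a down move, its run becomes deeper. Otherwise the next downward run starts at $J$, rather than at the larger target of $z_j$. Either way the key drops.

\emph{Down, then down.} Let $z_j=[[J,M]]$ and $z_{j+1}=[[M,M']]$. By Corollary \ref{cor:UD}(2), the move of the merged entry is $[[J,M']]$. If $x\ne\id$, the word ends there and the shape is preserved. If $x=\id$, the rest of the chain is read from $(M',M',J\setminus M')$ instead of $(M',M',M\setminus M')$, so only $R$ has grown. When $R$ grows, every move remains a move, the resulting states again differ at most by a larger $R$, and $z(p)$ can only increase. So the new word is obtained by merging $z_j$ with $z_{j+1}$, and then possibly applying the two operations from the start of the proof.
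\end{proof}

It remains to match the walks of a fixed shape among themselves. A \emph{flag} in a poset is a totally ordered subset, possibly empty. Its faces are obtained by deleting one member.

\begin{lem}\label{lem:flags}
Let $I,T\subset K$ be finite sets with $T\not\subset I$, and let
\[
Q(I,K,T)=\{Y:I\subsetneq Y\subset K,\ T\not\subset Y\}.
\]
The flags of this poset have an acyclic matching with no critical flag if $T\cup I\ne K$. If $T\cup I=K$, they have an acyclic matching with a single critical flag, which has $|K\setminus I|-1$ members.
\end{lem}

\begin{proof}
Choose $a\in K\setminus I$, outside $T$ if possible. Given a flag, let $Y$ be its largest member not containing $a$, or let $Y=I$ if there is none. Match flags by inserting or deleting $Ya$. If $a\notin T$, every flag is matched.

If $T\cup I=K$, the poset consists of all sets strictly between $I$ and $K$, and the unmatched flags are those with $Y=K\setminus a$. When $K\setminus a=I$, this is just the empty flag. Otherwise they correspond to the flags strictly between $I$ and $K\setminus a$, which we match recursively.

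Passing to a face can only shrink $Y$, so $Y$ is constant on any cycle. For fixed $Y$, the matching either toggles one fixed set or is the recursive one. Hence it is acyclic.
\end{proof}

\begin{prop}\label{prop:matching}
The chains of $\SC$ have an acyclic matching with one critical chain for each nested expression of positive dimension. This chain is a walk of that shape, and its dimension is \eqref{eq:dim}.
\end{prop}

\begin{proof}
Fix a shape \eqref{eq:multi}. A walk of this shape is in a state $(I_{j-1},I_{j-1},R)$ when it is at $I_{j-1}$. So it is in a state $(K_j,T_j,R')$ when it is at $K_j$, with $T_j$ as in Definition \ref{def:nested}. The rules for moves then impose exactly two conditions on the $j$-th downward run. The first set after $K_j$ must not contain $T_j$. If $j<m$, the last set before $I_j$ must contain $K_{j+1}$.

Therefore walks of this shape exist if and only if $K_{j+1}\subset K_j$ for $j<m$, and $T_j\not\subset I_j$ whenever $I_j\ne K_j$. In that case, listing the intermediate sets identifies the walks with tuples of flags, one for each run, in the following posets:
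\begin{itemize}
\item $Q(I_{j-1},K_j,K_j)$, for the run from $I_{j-1}$ up to $K_j$;
\item $Q_j=\{Y:K_{j+1}\subset Y\subset K_j,\ T_j\not\subset Y\}$, for the run down from $K_j$ with $j<m$;
\item $Q(I_m,K_m,T_m)$, for the run down from $K_m$, if there is one.
\end{itemize}
Among these walks, passing to a face means deleting a member of one flag.

If $T_j\subset K_{j+1}$, then $Q_j$ is empty and has a single flag. Otherwise $K_{j+1}$ is the least element of $Q_j$, and toggling it matches all flags acyclically. For the other posets we use Lemma \ref{lem:flags}. Match a tuple in its first non-critical coordinate. This is acyclic: along a cycle the first coordinate is constant, by acyclicity in that coordinate, and then so is the second, and so on.

There is at most one critical tuple. It exists exactly when, in addition to the conditions above, $T_j\subset K_{j+1}$ for $j<m$ and $T_m\cup I_m=K_m$. Together these conditions say that the shape is nested. The critical walk has one entry for each of the first $m-1$ downward runs, and traverses every other run one reflection at a time. This gives \eqref{eq:dim}.

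Finally, combine these matchings with the first matching. Matched chains have the same shape, so by Lemma \ref{lem:key} all chains on a cycle have the same shape. They also have the same length. A chain is a walk exactly when its length equals the length of its shape. So a cycle would lie entirely in the first matching, or entirely among the walks of one shape. We have excluded both.
\end{proof}

\section{Relating the relations}\label{sec:pres}

\subsection{Matsumoto's theorem in all dimensions}

Let $F_0$ be the set of chains whose degree is simple. Since factors of simple morphisms are simple, $F_0$ is closed, and $p\mapsto\hat p$ identifies the versions of $F_0$ and of $\BB(F_0)$ for $\SC$ and for $\SB$. Matched chains have equal degree, so any matching restricts to $F_0$ and to its complement.

\begin{proof}[Proof of Theorem \ref{thm:mats}]
A nested expression is reduced if $m=1$. It is not reduced if $m\ge2$, because $I_1\subsetneq K_2\subset K_1$. So Proposition \ref{prop:matching} gives an acyclic matching on $F_0$ whose critical chains are those of braid type. Apply Lemma \ref{lem:morse} over $\SB$, with $F=\mt$ and $F'=F_0$. We get an equivalence
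\begin{equation}\label{eq:r}
r\colon\BB(F_0)\to\Ebr,
\end{equation}
where $\Ebr$ has one $|A|$-cell of degree $\hat\delta_{J,A}$ for each pair $(J,A)$ with $A\ne\mt$.

In $\SB$, no up move can follow a down move. So every walk has degree $[[J,K]][[K,I]]$ for some $J\subset K\supset I$, and lies in $F_0$. The first matching for $\SB$ therefore has no critical chain outside $F_0$. By Lemma \ref{lem:morse}, $r$ extends to an equivalence $\BB(\SB)\to\Ebr$. Hence $\Ebr$ is a cellular presentation of $\SB$.

For minimality, let $\Lambda$ be the rational category algebra of $\SB$, and let $\Lambda_0$ be its quotient by the non-identity morphisms. The rational cellular chains of any cellular presentation form a semi-free differential graded algebra resolving $\Lambda$. Its complex of indecomposables has the cells as a basis, and computes $\Tor^\Lambda_{>0}(\Lambda_0,\Lambda_0)$, with the $k$-cells contributing to $\Tor_k$. All of this is graded by the morphisms of $\SB$. The cells of $\Ebr$ lie over distinct morphisms, so for $\Ebr$ the differential of this complex vanishes. Thus $\Tor_{|A|}$ is nonzero over $\hat\delta_{J,A}$, and every cellular presentation has an $|A|$-cell there.
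\end{proof}

\subsection{Presentation theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functor \eqref{eq:r} is also an equivalence over $\SC$. By Proposition \ref{prop:matching} and Lemma \ref{lem:morse}, it extends to an equivalence $\BB(\SC)\to\EE$, where $\EE$ is obtained from $\Ebr$ by adjoining a cell for each nested expression with $m\ge2$. Hence $\EE$ is a cellular presentation with the stated cells.

The cells of dimensions $1$ and $2$ are listed in Example \ref{ex:low}, and it remains to find the endpoints of the $2$-cells. The critical chain of shape $[K-s+s]$ consists of two generators whose product is an identity. Its edge joins $[K-s+s]$ to $[K]$, so it is the quadratic relation.

Now let $|A|=2$. The fiber of $\Ebr$ over $\hat\delta_{J,A}$ has two vertices, the two sides of a braid relation. Its strings with at least two letters form a subcomplex, which contains everything except the one edge in question. If this edge were a loop, the fiber would not be contractible. So it joins the two sides.
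\end{proof}

\subsection{Cycles in expression graphs}

Let $\Gamma_p^{\le n}$ be the $1$-skeleton of $\EE_p^{\le n}$. Its vertices are the expressions for $p$ of length at most $n$, and its edges are applications of braid and quadratic relations. Two applications to disjoint subwords span a \emph{square}.

A \emph{site} of a morphism $b$ of $\SB$ is a factorization $b=x\,[L-a+a]\,y$. We indicate a site by underlining. Two sites of $b$ give a cycle, as follows. Choose expressions exhibiting the sites, and join them by braid relations. Apply the quadratic relation at each site, and join the two results through expressions of length less than $\ell(b)$.

Choose one cycle for each item in the following list. As before, $s^*=w_Ksw_K$.
\begin{itemize}
\item[(Z)] For three distinct generators $f,g,h$ with a least upper bound: a cycle of reduced expressions for $f\vee g\vee h$ along which the first letter changes exactly three times, from $f$ to $g$ to $h$ to $f$.
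\item[(Q1)] For a pair $\{s,t\}$ in one irreducible component of $K$: the sites
\[ [K-s\site t+s]\quad\text{and}\quad[K-t\site s+t]. \]
\item[(Q2)] For a switchback relation $[J+s-t]\expr[J-u+s]\circ E$ with $K=Js$: the sites
\[ [K\site s-t]\quad\text{and}\quad[K-u\site s]\circ E. \]
\item[(Q3)] The reverses of the cycles (Q2).
\item[(Q4)] For $K=Js$, for $u\in J$ in the component of $K$ containing $s$, and $t=\theta_{J,K}(u)$: the sites
\[ [J\site u+s-s^*]\quad\text{and}\quad[J+s-s^*\site t]. \]
\end{itemize}
The two expressions in (Q4) agree in $\SB$ for any $u\in J$. This follows from Theorem \ref{thm:artin}, because $(w_Jw_{J\setminus u})(w_Kw_{K\setminus s^*})=w_Kw_{K\setminus\{s^*,t\}}$ and the lengths add.

\begin{prop}\label{prop:cycles}
For all $p$ and all $n\ge\ell(p)$, the graph $\Gamma_p^{\le n}$ becomes simply connected when we fill in the squares and the listed cycles, applied to arbitrary subwords. This fails if any listed cycle is omitted.
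\end{prop}

\begin{proof}
Call a cycle \emph{trivial} if it is null-homotopic after the filling. We argue by induction on $n$, for all $p$ at once.

First consider cycles of braid relations. By Theorem \ref{thm:mats} and induction, it suffices to treat the reduced expressions for $f\vee g\vee h$. By \eqref{eq:join}, each begins with $f$, $g$ or $h$. Those with a fixed first letter span a connected graph, whose cycles are trivial by induction. Any two edges making the same change of first letter are joined by a sequence of squares. So the cycle (Z) accounts for all that remains.

Now let $\ell(b)=n$, and call two sites of $b$ \emph{linked} if their cycle is trivial. This does not depend on the choices, because cycles of braid relations and cycles of shorter expressions are trivial, and two edges with the same site are joined by squares. Being linked is an equivalence relation. By cancellation and induction, two sites are linked if their factors $x$ have a common first generator, or if their factors $y$ have a common last generator.

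By Theorem \ref{thm:main} and induction, we need only show that the boundary of each $3$-cell from Example \ref{ex:three} of length $n$ is trivial. If the cell has degree $b$, this boundary lies below $b$. So it suffices to link all sites of $b$. We compute $D(b)$ by Corollary \ref{cor:cancel}, and note that $U(b)\subset K$ in each case.

Let $b=[K-s-t+t+s]$. Its possible first generators are $-s$ and $-t$, and its possible last generators are $+s$ and $+t$. Comparing lengths, no site has $x$ and $y$ both trivial. So every site is linked to one of the two displayed in (Q1). If $s$ and $t$ lie in different components, then $b=[K-s+s-t+t]$, and the square at this expression links those two as well.

Let $b=[K-s+s-t]$, with notation as in (Q2). Then $D(b)=\{s,u\}$. The factor $x$ of a site cannot begin with $-s$, since the rest of $b$ would be simple. If $x$ begins with $-u$, the site is linked to the second one in (Q2). If $x=\id$ and $a=s$, it is the first one. Suppose that $x=\id$ and $a=u$. After canceling $[K-u]$ from $b$, both $-s$ and $+u$ are first generators. By Lemma \ref{lem:garside} and Theorem \ref{thm:EK}(3), we get $[K-u-s+u]\preceq b$. Hence $[J-u+u]$ is a factor of the simple morphism $[J+s-t]$, which is impossible. This settles the second family, and the third follows by reversal.

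Let $b=[J+s-s^*-t+t]$ with $t=\theta_{J,K}(u)$. Its possible first generators are $+s$ and $-u$. The factor $x$ cannot begin with $-u$, since the rest of $b$ would be simple. If $x=\id$ we have the first site in (Q4), and if $x$ begins with $+s$ the site is linked to the second. If $s$ and $u$ lie in different components, the site $[J+s\site u-s^*]$ is linked to both. This proves the first claim.

The cycles (Z) cannot be omitted. Indeed, the signed number of changes of first letter from $f$ to $g$ is nonzero on (Z), and vanishes on every other filled cycle of reduced expressions for $f\vee g\vee h$.

In (Q1), (Q2) and (Q4), the first site shares no first or last generator with another site, and never occurs in an expression together with a disjoint site. To check this, use Theorem \ref{thm:EK}(3) to list expressions. In (Q1), the morphism $b$ has only the four obvious expressions. In (Q2) and (Q4), the factor $y$ has a unique expression, and canceling its last generator leaves $[K-s+s]$ or $[J-u+u+s]$, each of which has a single site.

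Take $n=\ell(b)$, and count with signs the edges at this first site. By the previous paragraph, the count vanishes on squares and on listed cycles applied to proper subwords. It also vanishes on the other listed cycles, which have different degrees: $b$ determines $K$, its source and target determine the family, and its sites determine the remaining data. The count is $\pm1$ on the cycle in question, which therefore cannot be omitted. The case (Q3) follows by reversal.
\end{proof}

\section{Singular Coxeter complexes}\label{sec:cox}

\subsection{The higher cells}

For finitary $K$, let $\Pi_K\subset\mathfrak h$ be the convex hull of $W_K\rho_\mt$. The roots $\alpha_s$ with $s\in K$ are coordinates on its affine span, with origin at its barycenter. Its faces are the polytopes $y\Pi_L$ with $L\subset K$ and $y\in W_K$. The complex $\Cox(W)$, also called the Davis complex, is obtained by gluing the polytopes $x\Pi_K$ along these faces, with one polytope for each coset $xW_K$. It is contractible \cite[Chapters 7, 8]{Da}.

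We identify a $(\mt,K)$-coset $xW_K$ with the barycenter of $x\Pi_K$. Every root has the same sign there as at $x\rho_K$.

Let $p$ be a $(\mt,J)$-coset, and let $\delta=[[J\subset K\supset I]]$ be nested of braid type, possibly of dimension $0$. Suppose that $p.\delta$ is reduced. Equivalently, $x=\mi p$ is shortest in $xW_K$. Put $J'=w_KIw_K$, so that $J\cup J'=K$, and define the convex polytope
\[
C(p,\delta)=x\cdot\{v\in\Pi_K:\ \alpha_s(v)\le0\text{ for }s\in J,\ \ \alpha_s(v)\ge0\text{ for }s\in J'\}.
\]

\begin{thm}\label{thm:cox}
The polytopes $C(p,\delta)$ are the closed cells of a regular CW complex $\Cox_\mt$ subdividing $\Cox(W)$. The cell $C(p,\delta)$ has the same dimension as $\delta$, and its $0$-cells are the cosets $p.q$ with $q\preceq\delta$.

For each finitary $M$, the cells with $M\subset\LD(\ma p)$ form a contractible subcomplex $\Cox_M$. Its $2$-skeleton is the complex $\Cox^2_M$ of \cite{EK}.
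\end{thm}

\begin{proof}
Fix $K$, and fix $x$ shortest in $xW_K$. The pairs $(J,J')$ with $J\cup J'=K$ correspond to the sign vectors in $\{+,0,-\}^K$. So the relative interiors of the corresponding polytopes, which we call open cells, partition the relative interior of $x\Pi_K$. The dimension of $C(p,\delta)$ is $|K|-|J\cap J'|=|K\setminus J|+|K\setminus I|$.

We claim that each simple root $\alpha_s$ has constant sign on each of these open cells. If $x\inv\alpha_s\notin\Phi_K$, then $W_K$ does not change the sign of this root. So $\alpha_s$ has the same nonzero sign at all vertices of $x\Pi_K$. If $x\inv\alpha_s\in\Phi_K$, then $\ell(sx)=\ell(x)+\ell(x\inv sx)$, which forces $x\inv sx\in K$. So $\alpha_s$ defines one of the hyperplanes along which we have cut. This proves the claim.

If $y\in W_K$ is shortest in $yW_L$, where $L\subset K$, then $xy$ is shortest in $xyW_L$. Hence the open cells inside $x\Pi_K$ are the translates by $x$ of those inside $\Pi_K$. By the claim, $C(p,\delta)$ is a union of open cells. Those in its boundary have smaller dimension, so we have a regular CW complex.

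With $y$ as above, the coset $xyW_L$ lies in $C(p,\delta)$ if and only if
\[
J\subset\LD(yw_L)\qquad\text{and}\qquad J'\cap\LD(y)=\mt,
\]
by \eqref{eq:signs}. The first condition says that $yw_L=\ma q$ for a $(J,L)$-coset $q$, and then $xyW_L=p.q$. The second says that $I\subset\RD(y\inv w_K)$. Since $L\subset\LD(y\inv w_K)$ always holds, this means that $y\inv w_K$ is the longest element of an $(L,I)$-coset. By Theorem \ref{thm:EK}(2), this is equivalent to $q\preceq\delta$.

It follows that the edges of $\Cox_\mt$ join $p$ to $p.g$ for the generators $g$. The boundary of a $2$-cell is a cycle through all the $p.q$ with $q\preceq\delta$, so it consists of the two reduced expressions for $\delta$. Hence the $2$-skeleton is $\Cox^2_\mt$.

By the claim, the locus in $\Cox(W)$ where $\alpha_s\le0$ for all $s\in M$ is a subcomplex. A closed cell is the convex hull of its $0$-cells, and $\LD(\ma p)$ grows along $\preceq$. So $C(p,\delta)$ lies in this locus exactly when $M\subset\LD(\ma p)$, and the locus is $\Cox_M$. Its $2$-skeleton is $\Cox^2_M$ by the embedding of \cite[\S8.3]{EK}, which matches cosets with the same longest element and target. The locus is a strict fundamental domain for the finite reflection group $W_M$. It is therefore a retract of $\Cox(W)$, and so is contractible.
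\end{proof}

\subsection{Polytopality}

Call a regular CW complex \emph{polytopal} if each closed cell, with its induced cell structure, is isomorphic to a convex polytope with its faces.

\begin{prop}\label{prop:polytopal}
Let $W$ be finite. If every irreducible factor has rank at most $2$, then $\Cox_\mt$ is polytopal. Otherwise no polytopal complex homeomorphic to $\Cox(W)$ has the same $1$-skeleton as $\Cox^2_\mt$.
\end{prop}

\begin{proof}
The construction of $\Cox_\mt$ commutes with products. In the first case, each closed cell is therefore a product of segments and polygons.

In the second case, there are $s,t,u\in S$ with $m_{st},m_{tu}\ge3$ and $m_{su}=2$. Consider the $(\mt,t)$-coset $p=\{su,sut\}$. It is adjacent to $\{su\}$ and to $\{sut\}$. Any other neighbor is a coset $suW_{\{t,r\}}$, with $r\ne t$, which shares its shortest or its longest element with $p$. This requires $r\notin\RD(su)=\{s,u\}$ or $r\in\RD(sut)=\{t\}$. So $p$ has only $|S|-1$ neighbors.

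But $\Cox(W)$ is a ball of dimension $|S|$. In a polytopal complex homeomorphic to it, every vertex lies in a polytope of dimension $|S|$, and so has at least $|S|$ neighbors.
\end{proof}

\begin{thebibliography}{GHLY}

\bibitem[BV]{BV} J.~M. Boardman and R.~M. Vogt. \emph{Homotopy invariant algebraic structures on topological spaces}. Lecture Notes in Math. 347, Springer, 1973.

\bibitem[BS]{BS} E.~Brieskorn and K.~Saito. Artin-Gruppen und Coxeter-Gruppen. \emph{Invent. Math.} 17:245--271, 1972.

\bibitem[Br]{Br} K.~S. Brown. The geometry of rewriting systems: a proof of the Anick--Groves--Squier theorem. In \emph{Algorithms and classification in combinatorial group theory}, 137--163. Springer, 1992.

\bibitem[Da]{Da} M.~W. Davis. \emph{The geometry and topology of Coxeter groups}. Princeton University Press, 2008.

\bibitem[DCS]{DCS} C.~De Concini and M.~Salvetti. Cohomology of Coxeter groups and Artin groups. \emph{Math. Res. Lett.} 7:213--232, 2000.

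\bibitem[DL]{DL} P.~Dehornoy and Y.~Lafont. Homology of Gaussian groups. \emph{Ann. Inst. Fourier} 53:489--540, 2003.

\bibitem[De]{De} P.~Deligne. Action du groupe des tresses sur une cat\'egorie. \emph{Invent. Math.} 128:159--175, 1997.

\bibitem[DHP]{DHP} A.~Dermenjian, C.~Hohlweg and V.~Pilaud. The facial weak order and its lattice quotients. \emph{Trans. Amer. Math. Soc.} 370:1469--1507, 2018.

\bibitem[EK]{EK} B.~Elias and H.~Ko. A singular Coxeter presentation. \emph{Proc. Lond. Math. Soc. (3)} 126:923--996, 2023. Section numbers refer to arXiv:2105.08563.

\bibitem[EKLP]{EKLP} B.~Elias, H.~Ko, N.~Libedinsky and L.~Patimo. Demazure operators for double cosets. arXiv:2307.15021.

\bibitem[GHLY]{GHLY} O.~Garnier, E.~Heng, A.~Licata and O.~Yacobi. Normalisers of parabolic subgroups of Artin--Tits groups and Tits cone intersections. arXiv:2509.21915.

\bibitem[Ga]{Ga} F.~A. Garside. The braid group and other groups. \emph{Quart. J. Math. Oxford (2)} 20:235--254, 1969.

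\bibitem[GGM]{GGM} S.~Gaussent, Y.~Guiraud and P.~Malbos. Coherent presentations of Artin monoids. \emph{Compos. Math.} 151:957--998, 2015.

\bibitem[He]{He} S.~Henry. Rewriting and presentations of quasicategories. arXiv:2608.02529.

\bibitem[Ko]{Ko} H.~Ko. An atomic Coxeter presentation. arXiv:2312.16666.

\bibitem[Koz]{Koz} D.~Kozlov. \emph{Combinatorial algebraic topology}. Springer, 2008.

\bibitem[Oz]{Oz} V.~Ozornova. Discrete Morse theory and a reformulation of the $K(\pi,1)$-conjecture. \emph{Comm. Algebra} 45, 2017.

\bibitem[Pa]{Pa} G.~Paolini. On the classifying space of Artin monoids. \emph{Comm. Algebra} 45, 2017.

\bibitem[Ti]{Ti} J.~Tits. A local approach to buildings. In \emph{The geometric vein}, 519--547. Springer, 1981.

\bibitem[Wi]{Wi} G.~Williamson. \emph{Singular Soergel bimodules}. PhD thesis, Freiburg, 2008.

\bibitem[Yu]{Yu} I.~Yudin. Decreasing diagrams and coherent presentations. arXiv:1512.00799.

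\end{thebibliography}

\end{document}
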